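\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=20mm,includefoot]{geometry}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathcal J}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Odd length and Hall--Littlewood polynomials for symmetric pairs}
\author{Claude}
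\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Hall--Littlewood polynomials for every reductive symmetric pair $(G,K)$, and prove orthogonality relations and a product formula for all their norms. For $G=K\times K$ they are Macdonald's polynomials, whose norms are given by Poincar\'e polynomials of Weyl groups. For pairs of equal rank we show that this role is taken by the signed generating function of the odd length. Its factorization is thus one case of the norm formula, which we prove for all types at once.
\end{abstract}

\section{Introduction}

The odd length $L(w)$ of an element of a Weyl group counts the positive roots of odd height that $w$ makes negative. It arose in type $A$ from counting flags in quadratic spaces \cite{KV}, and in type $B$ from representation zeta functions \cite{SV}. Brenti and Carnevale \cite{BC} defined it for every root system $\Phi$ and found that
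\[
F_\Phi(t):=\sum_{w\in W}(-1)^{\ell(w)}t^{L(w)}
\]
is a product of binomials in every case they could compute. Stembridge \cite{St} treated all types and expressed the factors through the degrees of a reflection group; see also \cite{CK} for an earlier, closely related sum. So $F_\Phi$ behaves like the Poincar\'e polynomial $\sum_w t^{\ell(w)}$. The latter belongs to a large theory: it is the normalizing constant of the Hall--Littlewood polynomials of a root system, and it gives their norms \cite[\S 10]{Mac}. It is natural to ask for a theory in which $F_\Phi$ does the same.

We construct such a theory here. Let $(G,K)$ be a symmetric pair, with $\fg=\fk\oplus\fp$, and pair the characters of $K$ using the weight $\det(1-tk\,|\,\fp)^{-1}$. For every dominant weight $\mu$ of $K$ we define an explicit polynomial $P_\mu$, unitriangular with respect to the irreducible characters. Our main result (Theorem \ref{main}) is that the dominant weights split into finite classes, that different classes are orthogonal, and that the dual basis is
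\[
Q_\mu=\prod_{i=1}^{s}(1-t^{e_i}r_i)\,P_\mu .
\]
Here the $e_i$ are the degrees of a reflection group attached to the class of $\mu$, and the $r_i$ are commuting permutations of the class, of order at most two. This gives an orthogonal basis with a product formula for every norm. For the weights that we call extremal, $Q_\mu$ is a symmetrization of Macdonald's type, and $\prod_i(1-t^{e_i})$ is a signed count of chambers. This count is a Poincar\'e polynomial, up to a power of $1-t$, when $G=K\times K$. It is the signed generating function of the odd length of a root subsystem when $G$ and $K$ have equal rank. We also show that a weaker form of the theory, with Gram determinants that factor into cyclotomic polynomials, exists for every self-dual representation in place of $\fp$.

Several ideas are borrowed. We order weights by means of a zonotope, following \v Spenko and Van den Bergh \cite{SVdB}, Halpern-Leistner and Sam \cite{HLS}, and Bu, P\u adurariu and Toda \cite{BPT}. Theorem \ref{orth} is a numerical counterpart of the semiorthogonal decompositions in \cite{SVdB,BPT}. The passage to small representations of a Levi subgroup, and the groups $W^0_\delta$ and $R$, are modelled on Vogan's theory of lowest $K$-types \cite{Vo}. Proposition \ref{restr} is a restriction theorem of the kind proved by Broer \cite{Br} and Oda \cite{Oda}, and is a graded analogue of work of Delorme \cite{De}. We prove what we need from these sources. For products of general linear groups there are related functions due to Shoji \cite{Sh}. The factorization of $F_\Phi$ is not new. What is new, as far as we know, is the orthogonal basis with its norm formula for all symmetric pairs, and the identification of these norms with the odd length.

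We fix notation in \S 2. In \S 3 we define the polynomials for any self-dual representation and reduce their Gram matrix to finite blocks. In \S 4 we study the representations that occur in a block of a symmetric pair, and in \S 5 we prove the norm formula. In \S 6 we return to signed generating functions.

\section{Preliminaries}

Let $K$ be a connected complex reductive group with maximal torus $T$, character lattice $X$ and Weyl group $W_K$. Fix positive roots, with half-sum $\rho$ and set of dominant weights $X^+$, and a $W_K$-invariant inner product on $E=X\otimes\R$. For $\mu\in X$ let
\[
\chi_\mu=\frac{\sum_{w\in W_K}\sgn(w)e^{w(\mu+\rho)}}{\sum_{w\in W_K}\sgn(w)e^{w\rho}},
\]
and let $\J$ be the $\Z[t]$-linear map $e^\mu\mapsto\chi_\mu$. The $\chi_\mu$ with $\mu\in X^+$ are the irreducible characters, and they form a basis of $\Lambda=\Z[t][X]^{W_K}$ over $\Z[t]$.

Let $V$ be a finite-dimensional self-dual representation of $K$, and $\Psi=-\Psi$ its multiset of weights. We define a symmetric $\Z[t]$-bilinear form on $\Lambda$, with values in $\Z[[t]]$, by
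\[
\langle f,g\rangle=\int_{K_0}\frac{f(k)\,g(k^{-1})}{\det(1-tk\,|\,V)}\,dk,
\]
where $K_0$ is a maximal compact subgroup of volume one. If $U,U'$ are $K$-modules, then $\langle\chi_U,\chi_{U'}\rangle$ is the Hilbert series of $(\C[V]\otimes\Hom(U',U))^K$. Write $[e^\nu]$ for the coefficient of $e^\nu$. Since $\J$ commutes with multiplication by invariants, for $f\in\Z[t][X]$ and $\mu'\in X^+$ we have
\begin{equation}\label{coef}
\langle\J f,\chi_{\mu'}\rangle=\sum_{w\in W_K}\sgn(w)\,[e^{w(\mu'+\rho)}]\;\frac{e^\rho f}{\prod_{\beta\in\Psi}(1-te^\beta)}.
\end{equation}

\begin{defn}
A \emph{symmetric pair} $(G,K)$ consists of a connected complex reductive group $G$ and the identity component $K$ of the fixed group of an involution $\theta$. We write $\fg=\fk\oplus\fp$ for the eigenspace decomposition and take $V=\fp$.
\end{defn}

For a symmetric pair we take the inner product on $E$ from a nondegenerate form on $\fg$ invariant under $G$ and $\theta$, and use it to identify $E$ with a real form of $\ft$.

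We recall some standard structure theory (see \cite[Chapters VI, VII]{Kn}). Let $\fg_0=\fk_0\oplus\fp_0$ be a real form with Cartan involution $\theta$. Let $\fa_0\subset\fp_0$ be a maximal abelian subspace, with complexification $\fa$, and let $\Sigma$ be the system of restricted roots. Let $M$ and $N$ be the centralizer and the normalizer of $\fa$ in $K$. Then $W_\fa=N/M$ is the Weyl group of $\Sigma$.

For an indivisible $\alpha\in\Sigma$, the root spaces of the multiples of $\alpha$ generate a semisimple subalgebra $\fg^\alpha=\fk^\alpha\oplus\fp^\alpha$, whose real form $\fg_0^\alpha$ has real rank one. The reflection $s_\alpha$ is represented by an element $n_\alpha$ of the connected subgroup $K^\alpha$ with Lie algebra $\fk^\alpha$. If $Y\in\fa$ lies on the wall $\ker\alpha$ and on no other, then $\fg^\alpha$ is an ideal of the centralizer $\fg^Y$, and $\fp^Y=\ker\alpha\oplus\fp^\alpha$.

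If $\fm$ is abelian, then the centralizer of $\fa$ in $G$ is a maximal torus, and each $\fg_0^\alpha$ is one of $\mathfrak{sl}_2(\R)$, $\mathfrak{sl}_2(\C)$, $\mathfrak{su}(2,1)$. In the first case we call $\alpha$ \emph{split}. There is then an $H_\alpha\in i\fk_0^\alpha$ with eigenvalues $\pm2$ on $\fp^\alpha$ and integer eigenvalues on all $K$-modules. We take $n_\alpha=\exp(i\pi H_\alpha/2)$, so that $m_\alpha:=n_\alpha^2=\alpha^\vee(-1)$ lies in $M$.

\begin{pro}[Kostant--Rallis \cite{KR}]\label{kr}
Let $(G,K)$ be a symmetric pair.
\begin{enumerate}
\item The map $K\times_N\fa^{\rm reg}\to\fp$ is an open immersion.
\item We have $\C[\fp]^K\cong\C[\fa]^{W_\fa}$, and all fibres of the resulting map $\pi:\fp\to\fa/W_\fa$ have the same dimension.
\item The closure of every $K$-orbit in $\fp$ meets $\fa$.
\end{enumerate}
\end{pro}

\section{Hall--Littlewood polynomials}

In this section $V$ is any self-dual representation of $K$. Consider the $W_K$-invariant zonotope
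\[
Z=\sum_{\beta\in\Psi}[0,\beta/2]\subset E .
\]
For $\lambda\in E$ let $\Psi^+_\lambda$ and $\Psi^0_\lambda$ consist of the $\beta\in\Psi$ with $(\beta,\lambda)>0$ and $(\beta,\lambda)=0$, respectively. Put
\[
\sigma_\lambda=\tfrac12\sum_{\beta\in\Psi_\lambda^+}\beta,\qquad Z_\lambda=\sum_{\beta\in\Psi^0_\lambda}[0,\beta/2].
\]
Because $\Psi=-\Psi$, we have $Z=Z_\lambda+\sum_{\beta\in\Psi^+_\lambda}[-\beta/2,\beta/2]$. The face of $Z$ on which $(\,\cdot\,,\lambda)$ is maximal is $\sigma_\lambda+Z_\lambda$.

\begin{defn}
For $\mu\in X$ let $z$ be the point of $Z$ nearest to $\mu+\rho$, and set $\lambda(\mu)=\mu+\rho-z$ and $d(\mu)=|\lambda(\mu)|$. For $\mu\in X^+$ and $\lambda=\lambda(\mu)$ we define
\[
P_\mu=\J\Big(e^\mu\prod_{\beta\in\Psi^+_\lambda}(1-te^{-\beta})\Big).
\]
The \emph{block} of $\lambda$ is $B_\lambda=\{\mu\in X^+:\lambda(\mu)=\lambda\}$.
\end{defn}

Only finitely many $\mu$ have $d(\mu)$ below a given bound, so blocks are finite. By the usual description of nearest points,
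\begin{equation}\label{fibre}
\lambda(\mu)=\lambda\iff\mu+\rho\in\lambda+\sigma_\lambda+Z_\lambda .
\end{equation}

Let $K_\lambda$ be the Levi subgroup whose roots are those orthogonal to $\lambda$. Its Weyl group $W_\lambda$ is the stabilizer of $\lambda$, and it acts on the self-dual subspace $V_\lambda\subset V$ with weights $\Psi^0_\lambda$. We write $\rho_\lambda$, $\chi^\lambda_\mu$, $\J_\lambda$ and $\langle\ ,\ \rangle_\lambda$ for the objects attached to $(K_\lambda,V_\lambda)$. When $\lambda$ is dominant, $\rho-\rho_\lambda$ is $W_\lambda$-invariant, so we may use $\rho$ in place of $\rho_\lambda$ in formula \eqref{coef} for $K_\lambda$.

\begin{lem}\label{dom}
\begin{enumerate}
\item If $z\in Z$ maximizes $(\,\cdot\,,\gamma)$ on $Z$, and $\alpha$ is a root of $K$ with $(\gamma,\alpha)>0$, then $(z,\alpha)\ge0$.
\item If $\mu\in X^+$, then $\lambda(\mu)$ is dominant. If $\lambda(\mu)=\lambda$ is dominant and $\mu$ is dominant for $K_\lambda$, then $\mu\in X^+$.
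\item Let $\lambda$ be dominant, and let $f\in\Z[t][X]$ involve only exponents $\mu$ with $\lambda(\mu)=\lambda$. Then $\J_\lambda f=\sum_{\mu\in B_\lambda}c_\mu\chi^\lambda_\mu$ for some $c_\mu\in\Z[t]$, and
$\J\big(f\prod_{\beta\in\Psi_\lambda^+}(1-te^{-\beta})\big)=\sum_{\mu\in B_\lambda}c_\mu P_\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $s_\alpha z\in Z$, we have $0\le(z-s_\alpha z,\gamma)=(z,\alpha^\vee)(\alpha,\gamma)$. This is (1). It shows that $(\lambda(\mu),\alpha)>0$ implies $(\mu+\rho,\alpha)>0$, which gives both parts of (2).

By \eqref{fibre}, the set of $\mu$ with $\lambda(\mu)=\lambda$ is stable under the action $\mu\mapsto w(\mu+\rho)-\rho$ of $W_\lambda$. The product in (3) is $W_\lambda$-invariant. Hence, for $f=e^\mu$, both $\J_\lambda f$ and the left side of the last formula change by $\sgn(w)$ under this action. So we may assume that $f=e^\mu$ with $\mu$ dominant for $K_\lambda$, and then (3) follows from (2).
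\end{proof}

\begin{thm}\label{orth}
Let $\mu,\mu'\in X^+$ and $\lambda=\lambda(\mu)$.
\begin{enumerate}
\item $P_\mu-\chi_\mu$ is a $t\Z[t]$-linear combination of the $\chi_\nu$ with $\nu\in X^+$ and $d(\nu)<d(\mu)$. In particular the $P_\mu$ form a basis of $\Lambda$.
\item $\langle P_\mu,P_{\mu'}\rangle=\langle\chi^\lambda_\mu,\chi^\lambda_{\mu'}\rangle_\lambda$ if $\mu'\in B_\lambda$, and $\langle P_\mu,P_{\mu'}\rangle=0$ otherwise.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\gamma$ be the sum of a nonempty part of $\Psi_\lambda^+$. Then $\mu-\gamma+\rho=\lambda+z$, where $z\in Z$ and $(z,\lambda)<(\sigma_\lambda,\lambda)$. So $d(\mu-\gamma)\le|\lambda|$. Equality would make $z$ the nearest point, which contradicts \eqref{fibre}. Finally, $\chi_{\mu-\gamma}$ is zero or $\pm\chi_\nu$ with $\nu\in X^+$ and $d(\nu)=d(\mu-\gamma)$.

(2) By symmetry assume $d(\mu')\le d(\mu)$, and put $\lambda'=\lambda(\mu')$. By \eqref{coef},
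\[
\langle P_\mu,\chi_{\mu'}\rangle=\sum_{w\in W_K}\sgn(w)\,[e^{w(\mu'+\rho)}]\;\frac{e^{\mu+\rho}}{\prod_{\beta\in\Psi^+_\lambda\cup\Psi^0_\lambda}(1-te^\beta)} .
\]
Suppose that $w$ contributes. Since $w(\mu'+\rho)\in w\lambda'+Z$, we have
\[
|\lambda|^2+(\sigma_\lambda,\lambda)=(\mu+\rho,\lambda)\le(w(\mu'+\rho),\lambda)\le(w\lambda',\lambda)+(\sigma_\lambda,\lambda).
\]
As $|\lambda'|\le|\lambda|$, this forces $w\lambda'=\lambda$, with equality throughout. Both vectors are dominant, so $\lambda'=\lambda$ and $w\in W_\lambda$. Moreover, the factors indexed by $\Psi^+_\lambda$ contribute only their constant terms. Thus $\langle P_\mu,\chi_{\mu'}\rangle$ vanishes unless $\mu'\in B_\lambda$, and in that case it equals $\langle\chi^\lambda_\mu,\chi^\lambda_{\mu'}\rangle_\lambda$ by \eqref{coef} for $K_\lambda$. In particular $P_\mu$ is orthogonal to every $\chi_\nu$ with $d(\nu)<d(\mu)$. By (1), $\langle P_\mu,P_{\mu'}\rangle=\langle P_\mu,\chi_{\mu'}\rangle$.
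\end{proof}

The Gram matrix of a block is the identity modulo $t$. Let $(b_{\mu\mu'})$ be its inverse, and put
\[
Q_\mu=\sum_{\mu'\in B_{\lambda(\mu)}}b_{\mu\mu'}P_{\mu'},\qquad\text{so that}\quad\langle Q_\mu,P_{\mu'}\rangle=\delta_{\mu\mu'}\quad\text{for all }\mu,\mu'\in X^+ .
\]

\begin{cor}\label{cyclo}
The $b_{\mu\mu'}$ lie in $\Z[t]$. For each block, $\det(b_{\mu\mu'})$ is, up to sign, a product of cyclotomic polynomials.
\end{cor}
\begin{proof}
Let $\mu\in B_\lambda$ and write $\chi_\mu\prod_{\beta\in\Psi}(1-te^\beta)=\sum_\nu c_\nu P_\nu$ with $c_\nu\in\Z[t]$. The pairing of the left side with $P_{\mu'}$ is the coefficient of $\chi_\mu$ in $P_{\mu'}$. For $\mu'\in B_\lambda$ this is $\delta_{\mu\mu'}$, by Theorem \ref{orth}(1). By Theorem \ref{orth}(2), $c_\nu=b_{\mu\nu}$ for $\nu\in B_\lambda$.

The Gram matrix converges for $|t|<1$. So the determinant is an integer polynomial with constant term $1$ and no zero in the open unit disc. By Kronecker's theorem its zeros are roots of unity.
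\end{proof}

We now compute $Q_\mu$ directly for certain $\mu$. A \emph{chamber} is a component of the complement in $E$ of the hyperplanes orthogonal to the roots of $K$ and to the nonzero weights of $V$. For a chamber $C$, let $\Psi(C)$ be the multiset of weights that are positive on $C$, and $\sigma_C$ their half-sum. The $\sigma_C$ are the vertices of $Z$, and $\sigma_C$ determines $\Psi(C)$. Let $\mathcal C_\lambda$ be the set of chambers whose closure contains $\lambda$, and let $n_0$ be the multiplicity of $0$ in $\Psi$.

\begin{defn}
A weight $\mu\in B_\lambda$ is \emph{extremal} if $\mu+\rho=\lambda+\sigma_C$ for some $C\in\mathcal C_\lambda$.
\end{defn}

Equivalently, $\mu+\rho$ is a vertex of $\lambda+\sigma_\lambda+Z_\lambda$. By Lemma \ref{dom}(1), such a chamber $C$ is dominant for $K$. A dominant chamber is determined by $\Psi(C)$, so $C$ is unique.

For chambers $C,C'$ let $n_K(C,C')$ be the number of roots of $K$ that are positive on $C$ and negative on $C'$. Let $n_V(C,C')$ be the corresponding number of weights of $V$.

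\begin{pro}\label{vertex}
Let $\mu\in B_\lambda$ be extremal, with chamber $C$. Then
\begin{align}
&Q_\mu=(1-t)^{n_0}\sum_{w\in W_K}w\left(e^\mu\,\frac{\prod_{\beta\in\Psi(C)}(1-te^{-\beta})}{\prod_{\alpha>0}(1-e^{-\alpha})}\right),\label{macd}\\
&\sum_{\mu'\in B_\lambda\ {\rm extremal}}b_{\mu\mu'}=(1-t)^{n_0}\sum_{C'\in\mathcal C_\lambda}(-1)^{n_K(C,C')}(-t)^{n_V(C,C')},\label{row}
\end{align}
where $\alpha$ runs over the positive roots of $K$.
\end{pro}
\begin{proof}
Let $\Psi'=\Psi(C)\cap\Psi^0_\lambda$, so that $\Psi(C)=\Psi^+_\lambda\sqcup\Psi'$, and put
\[
f=(1-t)^{n_0}e^\mu\prod_{\beta\in\Psi'}(1-te^{-\beta}).
\]
By \eqref{fibre}, $f$ satisfies the hypothesis of Lemma \ref{dom}(3). So the right side of \eqref{macd} is $\sum_{\nu\in B_\lambda}c_\nu P_\nu$, where $\J_\lambda f=\sum_\nu c_\nu\chi^\lambda_\nu$. By Theorem \ref{orth}(2), its pairing with $P_{\mu'}$, for $\mu'\in B_\lambda$, is
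\[
\langle\J_\lambda f,\chi^\lambda_{\mu'}\rangle_\lambda=\sum_{w\in W_\lambda}\sgn(w)\,[e^{w(\mu'+\rho)}]\;\frac{e^{\mu+\rho}}{\prod_{\beta\in\Psi'}(1-te^\beta)} .
\]
All the points $w(\mu'+\rho)$ lie in $\lambda+\sigma_\lambda+Z_\lambda$. A vector in $C$ attains its maximum on this polytope at $\mu+\rho$, and is positive on $\Psi'$. So only $w(\mu'+\rho)=\mu+\rho$ can contribute, and the pairing is $\delta_{\mu\mu'}$. This proves \eqref{macd}, and shows that $b_{\mu\nu}=c_\nu$.

Let $\mu'\in B_\lambda$ be extremal, with chamber $C'$, and let $w\in W_\lambda$. The only part of $\Psi'$ whose sum is $\sigma_C-\sigma_{wC'}$ is $\Psi(C)\setminus\Psi(wC')$, as one sees by pairing with a vector in $wC'$. Therefore
\begin{equation}\label{entry}
b_{\mu\mu'}=(1-t)^{n_0}\sum_{w\in W_\lambda}\sgn(w)(-t)^{n_V(C,wC')}.
\end{equation}
Every element of $\mathcal C_\lambda$ is uniquely of the form $wC'$, with $w\in W_\lambda$ and $C'\in\mathcal C_\lambda$ dominant. We then have $\sgn(w)=(-1)^{n_K(C,wC')}$. If a reflection of $W_\lambda$ fixes $\sigma_{C'}$, the sum in \eqref{entry} vanishes. Otherwise $\lambda+\sigma_{C'}$ is strictly dominant, by Lemma \ref{dom}(1), and differs from $\mu+\rho$ by an element of $X$. In this case $C'$ is the chamber of an extremal element of $B_\lambda$. Summing over all dominant $C'\in\mathcal C_\lambda$ gives \eqref{row}.
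\end{proof}

For example, let $V=\fk$. Then every $\mu\in X^+$ is extremal and $\lambda(\mu)=\mu$. The $P_\mu$ are Macdonald's Hall--Littlewood polynomials, and \eqref{row} reads $b_{\mu\mu}=(1-t)^{\dim T}\sum_{w\in W_\mu}t^{\ell(w)}$.

\section{Small representations}

In this section $(G,K)$ is a symmetric pair. Fix $\xi\in E$ that vanishes on $\ft\cap[\fg,\fg]$, and extend it to a character of $\fg$ vanishing on $\fp$.

\begin{defn}
An irreducible $K$-module with highest weight $\mu$ is \emph{small} (with respect to $\xi$) if $\mu+\rho\in\xi+Z$.
\end{defn}

We assume throughout the section that a small module exists.

\begin{lem}\label{rankone}
The algebra $\fm$ is abelian. Let $U$ be small and $\alpha\in\Sigma$ indivisible. If $\alpha$ is split, the eigenvalues of $H_\alpha$ on $U$ lie in $\{0,\pm1\}$. Otherwise $K^\alpha$ acts trivially on $U$.
\end{lem}
\begin{proof}
For $H\in i\fk_0$ and an $\ad H$-stable subspace $\mathfrak s\subset\fg$, let $\|H\|_{\mathfrak s}$ be the sum of the absolute values of the eigenvalues of $\ad H$ on $\mathfrak s$. Suppose that $H\in E$ is dominant. Its largest eigenvalue on $U$ is $(\mu,H)$, the maximum of $(\,\cdot\,,H)$ on $Z$ is $\frac14\|H\|_\fp$, and $(\rho,H)=\frac14\|H\|_\fk$. Every element of $i\fk_0$ is conjugate to a dominant one. Applying this to $\pm H$, we see that for any $H\in i\fk_0$ the eigenvalues of $H-\xi(H)$ on $U$ have absolute value at most $\frac14(\|H\|_\fp-\|H\|_\fk)$.

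If $Y\in\fa_0$ commutes with $H$, then $\ad Y$ gives an $H$-equivariant isomorphism $\fk/\fk^Y\to\fp/\fp^Y$. So the bound equals
\[
\tfrac14\big(\|H\|_{\fp^Y}-\|H\|_{\fk^Y}\big).
\]
For $Y$ regular and $H\in i\fm_0$ this is $-\frac14\|H\|_\fm$. Hence $\fm$ is abelian and acts on $U$ through $\xi$.

For $\alpha$ split, $H=H_\alpha$ and $Y$ generic in $\fa_0\cap\ker\alpha$, the bound is $1$, and $\xi(H_\alpha)=0$. If $\fg_0^\alpha$ is $\mathfrak{sl}_2(\C)$ or $\mathfrak{su}(2,1)$, then $\fm\cap\fg^\alpha$ generates $\fk^\alpha$ as an ideal. It acts on $U$ by zero, because $\xi$ vanishes on $\fg^\alpha$.
\end{proof}

\begin{pro}\label{restr}
Let $U,U'$ be small and $\mathcal E=\Hom(U',U)$. Then restriction is a graded isomorphism
\[
(\C[\fp]\otimes\mathcal E)^K\longrightarrow(\C[\fa]\otimes\mathcal E)^N .
\]
\end{pro}
\begin{proof}
Injectivity follows from Proposition \ref{kr}(1). Let $\phi:\fa\to\mathcal E$ be an $N$-equivariant polynomial map; it takes values in $\mathcal E^M$. By Proposition \ref{kr}(1) it extends to a $K$-equivariant rational map $\tilde\phi$ on $\fp$, with no pole on $\fa^{\rm reg}$.

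Let $Y\in\fa$ lie on exactly one wall $\ker\alpha$. We claim that $\phi$ extends to a $K^\alpha$-equivariant polynomial map $\psi$ on $\fp^Y=\ker\alpha\oplus\fp^\alpha$.

If $\alpha$ is not split, then $K^\alpha$ acts trivially on $\mathcal E$, so $\phi$ is an even function of $\alpha$. We replace $\alpha^2$ by the invariant quadratic form on $\fp^\alpha$ that extends it.

Suppose that $\alpha$ is split. The values of $\phi$ are fixed by $m_\alpha$. By Lemma \ref{rankone} we have $\phi=\phi_0+\phi_2+\phi_{-2}$, where $\phi_j$ takes values in the $j$-eigenspace of $H_\alpha$. Equivariance under $n_\alpha$ says that $\phi_0$ is even in $\alpha$ and that $\phi_{\pm2}$ are odd. Let $y_\pm$ be the coordinates along the $(\pm2)$-eigenlines of $\fp^\alpha$, scaled so that both restrict to $\alpha$ on $\fa$. We replace $\alpha^2$ by $y_+y_-$ throughout, and the remaining factor $\alpha$ of $\phi_{\pm2}$ by $y_\pm$. This proves the claim.

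The action map $K\times\fp^Y\to\fp$ is smooth at $(1,Y)$, since $\fp=[\fk,Y]\oplus\fp^Y$. As $K^\alpha\cdot\fa^{\rm reg}$ is dense in $\fp^Y$, the pullback of $\tilde\phi$ is the regular map $(k,Y')\mapsto k\cdot\psi(Y')$. Hence $\tilde\phi$ has no pole at $Y$.

The polar set $\mathcal P$ of $\tilde\phi$ is closed and $K$-stable, and it is either empty or a hypersurface. We have shown that every point of $\mathcal P\cap\fa$ lies on at least two walls. By Proposition \ref{kr}(3), $\pi(\mathcal P)=\pi(\mathcal P\cap\fa)$, which therefore has codimension at least two. By Proposition \ref{kr}(2), $\mathcal P$ is empty.
\end{proof}

In degree zero the proposition says that $\Hom_K(U',U)=\Hom_N(U',U)$. So a small module is irreducible under $N$, and is determined by its restriction to $N$. The group $M$ lies in a torus, by Lemma \ref{rankone}, and its weights on a small module form one $W_\fa$-orbit.

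Fix such a weight $\delta$, with stabilizers $N_\delta\subset N$ and $W_\delta\subset W_\fa$. The \emph{class} of $\delta$ is the set of small modules $U$ whose weight space $U_\delta$ is nonzero. For such a $U$, the space $U_\delta$ is an irreducible $N_\delta$-module, and it determines $U$.

Call an indivisible $\alpha\in\Sigma$ \emph{good} unless it is split and $\delta(m_\alpha)=-1$. By Lemma \ref{rankone}, if $\alpha$ is good then $K^\alpha$, and in particular $n_\alpha$, acts trivially on $U_\delta$. So the reflections in the good roots generate a normal subgroup $W^0_\delta$ of $W_\delta$. We put $R=W_\delta/W_\delta^0$ and let $\hat R$ be its group of characters.

\begin{lem}\label{twist}
The group $R$ is an elementary abelian $2$-group. For $r\in\hat R$ and $U$ in the class of $\delta$, there is a unique module $rU$ in the class with $(rU)_\delta\cong U_\delta\otimes r$. Let $\mu$ and $r\mu$ be the highest weights of $U$ and $rU$. If $\mu+\rho$ is a vertex of $\xi+Z$, then so is $r\mu+\rho$.
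\end{lem}
\begin{proof}
Let $A=\exp\fa$, let $D$ be the maximal torus of $G$ that centralizes $A$, and let
\[
\Gamma=\{f\in A:\alpha(f)^2=1\text{ for all }\alpha\in\Sigma\}.
\]
For $f\in\Gamma$ we have $\theta(f)=f^{-1}$, and $f^2$ is central in $G$. So conjugation by $f$ commutes with $\theta$. It preserves $K$, $\fp$ and $\xi$, and it fixes $M$ pointwise. After composing with an inner automorphism of $K$, it acts on $X$ preserving $\rho$, $\xi$ and $\Psi$. Thus the twist $U^f$ of $U$ lies in the same class, and twisting preserves the vertex property.

If $n\in N_\delta$ has image $w$, then $fnf^{-1}=fw(f)^{-1}n$, and $fw(f)^{-1}\in K\cap D=M$. Hence $U^f_\delta\cong U_\delta\otimes r_f$, where $r_f(w)=\delta(fw(f)^{-1})$. The character $r_f$ of $W_\delta$ is trivial on $W^0_\delta$, because for good $\alpha$ the element $n_\alpha$ acts trivially on both $U_\delta$ and $U^f_\delta$. The map $f\mapsto r_f$ is a homomorphism. It remains to show that the $r_f$ take the values $\pm1$ and separate the points of $R$.

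Extend $\delta$ to a character of $D$, and let $\eta$ be its restriction to $A$. Then $r_f(w)=(\eta-w^{-1}\eta)(f)$. As $n$ normalizes $D$, it moves any character of $D$ by an element of the root lattice of $G$. So $\eta-w^{-1}\eta\in\Z\Sigma$, and $r_f(w)=\pm1$.

The annihilator of $\Gamma$ is $2\Z\Sigma$. So if $r_f(w)=1$ for all $f$, then $w$ fixes $\eta/2$ modulo $\Z\Sigma$. The group $W_\fa\ltimes\Z\Sigma$ is the affine Weyl group generated by the reflections in the hyperplanes $\alpha^\vee=j$, with $\alpha$ indivisible and $j\in\Z$. The stabilizer of a point in this group is generated by reflections \cite[\S 4.8]{Hum}. Hence $w$ is a product of reflections $s_\alpha$ with $\eta(\alpha^\vee)$ even. These $\alpha$ are good, since $\delta(m_\alpha)=(-1)^{\eta(\alpha^\vee)}$ when $\alpha$ is split. Thus $w\in W^0_\delta$.
\end{proof}

By Chevalley's theorem, $\C[\fa]^{W^0_\delta}$ is a polynomial ring in $s=\dim\fa$ homogeneous generators. We choose the generators to be eigenvectors of $R$. Let $e_1,\dots,e_s$ be their degrees and $r_1,\dots,r_s\in\hat R$ their characters.

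\begin{pro}\label{gram}
Characters of small modules in different classes are orthogonal. The group $\hat R$ acts transitively on the class of $\delta$, and the Gram matrix of the characters in this class is $\prod_{i=1}^s(1-t^{e_i}r_i)^{-1}$, where each $r_i$ is regarded as a permutation matrix.
\end{pro}
\begin{proof}
By Proposition \ref{restr}, $\langle\chi_U,\chi_{U'}\rangle$ is the Hilbert series of $(\C[\fa]\otimes\Hom_M(U',U))^{W_\fa}$. This space is zero if the classes differ.

Let $U,U'$ lie in the class of $\delta$. Then $\Hom_M(U',U)$ is induced from the $W_\delta$-module $\Hom(U'_\delta,U_\delta)$, on which $W^0_\delta$ acts trivially. So the space of invariants is
\[
\big(\C[\fa]^{W^0_\delta}\otimes\Hom(U'_\delta,U_\delta)\big)^R .
\]
By Schur's lemma, a character $r=r^{-1}$ occurs in $\Hom(U'_\delta,U_\delta)$ once if $U'=rU$, and not at all otherwise. Some character occurs, which gives transitivity. Counting monomials in the generators, we find that $\langle\chi_U,\chi_{U'}\rangle$ is the sum of $t^{a_1e_1+\dots+a_se_s}$ over all $a\in\Z_{\ge0}^s$ with $r_1^{a_1}\cdots r_s^{a_s}U=U'$.
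\end{proof}

\section{The norm formula}

Let $(G,K)$ be a symmetric pair and $\lambda\in E$ dominant. The centralizer $G_\lambda$ of $\lambda$ is a $\theta$-stable Levi subgroup, and $(G_\lambda,K_\lambda)$ is a symmetric pair with $\fg_\lambda\cap\fp=V_\lambda$. Put
\[
\xi=\lambda-(\sigma_\lambda+\rho-\rho_\lambda).
\]
The term in parentheses is half the trace on the sum of the positive eigenspaces of $\ad\lambda$ in $\fg$. So it is the restriction of a character of $\fg_\lambda$, and the same is true of $\lambda$. Hence $\xi$ vanishes on $\ft\cap[\fg_\lambda,\fg_\lambda]$. The weight $2\sigma_\lambda$ is a character of $K_\lambda$, and condition \eqref{fibre} can be rewritten as
\begin{equation}\label{shift}
(\mu-2\sigma_\lambda)+\rho_\lambda\in\xi+Z_\lambda .
\end{equation}
By Lemma \ref{dom}(2), the map $\mu\mapsto\mu-2\sigma_\lambda$ is therefore a bijection from $B_\lambda$ onto the set of highest weights of the small modules of $(G_\lambda,K_\lambda)$.

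We use this bijection to divide each block into \emph{classes}. Each class comes with a reflection group $W^0_\delta$, its degrees $e_i$, a transitive action of $\hat R$, and elements $r_i\in\hat R$, all defined for the pair $(G_\lambda,K_\lambda)$. We write $rP_\mu=P_{r\mu}$.

\begin{thm}\label{main}
Let $(G,K)$ be a symmetric pair and $\mu\in X^+$. Then $P_\mu$ is orthogonal to $P_{\mu'}$ for every $\mu'$ outside the class of $\mu$, and
\[
Q_\mu=\prod_{i=1}^s(1-t^{e_i}r_i)\,P_\mu .
\]
If $\mu$ is extremal, then so is every element of its class, and $Q_\mu$ is also given by \eqref{macd}.
\end{thm}
\begin{proof}
Tensoring with a character of $K_\lambda$ does not change $\langle\ ,\ \rangle_\lambda$. By Theorem \ref{orth}(2), different blocks are orthogonal, and the Gram matrix of $B_\lambda$ is that of the small modules of $(G_\lambda,K_\lambda)$. Now apply Proposition \ref{gram}. The weight $\mu$ is extremal exactly when the left side of \eqref{shift} is a vertex, so the last statement follows from Lemma \ref{twist} and Proposition \ref{vertex}.
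\end{proof}

Diagonalizing the action of $\hat R$ gives an orthogonal basis. In each class $c$ choose an element $\mu$. For each character $\varepsilon$ of $\hat R$ that is trivial on the stabilizer of $\mu$, put $P_{c,\varepsilon}=\sum_{r\mu\in c}\varepsilon(r)P_{r\mu}$.

\begin{cor}\label{norm}
The $P_{c,\varepsilon}$ form an orthogonal basis of $\Lambda\otimes\mathbb Q$ over $\mathbb Q[t]$, and
\[
\langle P_{c,\varepsilon},P_{c,\varepsilon}\rangle=\frac{|c|}{\prod_{i=1}^s\big(1-\varepsilon(r_i)t^{e_i}\big)} .
\]
\end{cor}

For example, take $(SL_2,SO_2)$, so that $X=\Z$, $\Psi=\{\pm2\}$ and $Z=[-1,1]$. Write $x^n$ for $e^n$. For $n\ge2$ we have $P_{\pm n}=Q_{\pm n}=x^{\pm n}-tx^{\pm(n-2)}$. The block $B_0$ has the two classes $\{0\}$ and $\{\pm1\}$, with $Q_0=1-t^2$ and $Q_{\pm1}=x^{\pm1}-tx^{\mp1}$.

For $(GL_n,SO_n)$ and $2k<n$, the module $\bigwedge^k\C^n$ forms a class in $B_0$ by itself. Here $W^0_\delta=S_k\times S_{n-k}$, and the norm is $\prod_{i=1}^k(1-t^i)^{-1}\prod_{i=1}^{n-k}(1-t^i)^{-1}$.

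\section{Signed generating functions}

We now compare the two descriptions of $Q_\mu$ for extremal $\mu$. By Theorem \ref{main}, the left side of \eqref{row} is a full row sum of the matrix $\prod_i(1-t^{e_i}r_i)$. This gives the following identity.

\begin{thm}\label{chambers}
Let $(G,K)$ be a symmetric pair, and let $\mu\in B_\lambda$ be extremal, with chamber $C$. Then
\[
(1-t)^{n_0}\sum_{C'\in\mathcal C_\lambda}(-1)^{n_K(C,C')}(-t)^{n_V(C,C')}=\prod_{i=1}^s(1-t^{e_i}).
\]
\end{thm}

For $G=K\times K$ this is the classical factorization of the Poincar\'e polynomial.

Suppose from now on that $T$ is a maximal torus of $G$. Then $n_0=0$, and the root system $\Phi$ of $G$ is the disjoint union of the roots of $K$ and $\Psi$. This decomposition is a $\Z/2$-grading, and the chambers are the Weyl chambers of $\Phi$. Let $\Phi_\lambda$ be the set of roots orthogonal to $\lambda$.

\begin{thm}\label{odd}
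Let $\mu\in B_\lambda$ be extremal, let $c$ be its class, and let $P_c=\sum_{\mu'\in c}P_{\mu'}$. Then
\[
\sum_{\mu'\in c}Q_{\mu'}=F_{\Phi_\lambda}(t)\,P_c,\qquad
\langle P_c,P_c\rangle=\frac{|c|}{F_{\Phi_\lambda}(t)},\qquad
F_{\Phi_\lambda}(t)=\prod_{i=1}^s(1-t^{e_i}).
\]
Every reduced crystallographic root system occurs as some $\Phi_\lambda$.
\end{thm}
\begin{proof}
The chamber $C$ of $\mu$ determines a simple system of $\Phi_\lambda$. If one of its elements were a root of $K$, the corresponding reflection would fix $\lambda$ and permute $\Psi(C)$. It would then fix $\mu+\rho$, which is impossible. So all these simple roots lie in $\Psi$, and $\Psi^0_\lambda$ is the set of roots of odd height in $\Phi_\lambda$.

The elements of $\mathcal C_\lambda$ are the chambers $w^{-1}C$ with $w$ in the Weyl group of $\Phi_\lambda$. We have $n_V(C,w^{-1}C)=L(w)$ and $n_K(C,w^{-1}C)=\ell(w)-L(w)$. So the sum in Theorem \ref{chambers} is $F_{\Phi_\lambda}(t)$. The other two formulas follow from Theorem \ref{main} and Corollary \ref{norm}.

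Given $\Phi$ with fundamental chamber $C_0$, take $G$ simply connected, and let $\theta$ act on the root space of $\alpha$ by $(-1)^{\hgt\alpha}$. Take the positive roots of $K$ to be those that are positive on $C_0$. No reflection of $W_K$ fixes $\sigma_{C_0}$, since it would keep all simple roots positive. By Lemma \ref{dom}(1), $\sigma_{C_0}$ is strictly dominant. Moreover $\sigma_{C_0}-\rho\in X$, because $\sigma_{C_0}+\rho$ is the half-sum of the positive roots of $\Phi$. So $\sigma_{C_0}-\rho$ is extremal, with $\lambda=0$.
\end{proof}

We keep the pair used at the end of this proof, and record two more analogues of classical formulas. The first is a multivariate refinement of the odd length, parallel to Macdonald's identity for the Poincar\'e polynomial \cite{Mac72}. The second is a principal specialization.

\begin{cor}
Let $d_1,d_2,\dots$ be the degrees of $W$.
\begin{enumerate}
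\item With $C_w=w^{-1}C_0$, we have
\[
\sum_{w\in W}(-1)^{\ell(w)-L(w)}\prod_{\beta\in\Psi(C_w)}\big(e^{\beta/2}-te^{-\beta/2}\big)=F_\Phi(t)\sum_{w\in W}(-1)^{\ell(w)-L(w)}e^{\sigma_{C_w}} .
\]
\item Let $\mu$ be extremal, with chamber $C$. The substitution $e^\gamma\mapsto t^{-\hgt\gamma}$ sends $Q_\mu$ to zero if $C\neq C_0$, and to $t^{-\hgt\mu}\prod_{d_i\ {\rm even}}(1-t^{d_i})$ if $C=C_0$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Group the chambers into $W_K$-orbits, as in the proof of Proposition \ref{vertex}, and divide by the Weyl denominator of $K$. By \eqref{macd} the left side becomes $\sum Q_\mu$, and the sum on the right becomes $\sum\chi_\mu=\sum P_\mu$. In both cases $\mu$ runs over the extremal elements of $B_0$. Now apply Theorem \ref{odd} to each class.

(2) If $wC\ne C_0$, then $\Psi(wC)$ contains the negative of a simple root, and the term of $w$ in \eqref{macd} is sent to zero. Since $C$ and $C_0$ are both dominant for $K$, only the term with $C=C_0$ and $w=1$ survives. It equals
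\[
t^{-\hgt\mu}\prod_{j\ge1}(1-t^{2j})^{h_{2j-1}-h_{2j}},
\]
where $h_j$ is the number of roots of height $j$. Finally, $h_{2j-1}-h_{2j}$ is the number of $i$ with $d_i=2j$ \cite[\S 3.20]{Hum}.
\end{proof}

\begin{rmk}
When $-1\in W$, the exponents $e_i$ of $F_\Phi$ are easy to name. Let $\Phi$ have rank $s$ and $n$ positive roots. The form $\fg_0$ is split, so $\dim\fk=n$ and $\sum_ie_i=\deg F_\Phi=(n+s)/2$. The good coroots are the even part of a $\Z/2$-grading of $\Phi^\vee$, and $\sum_i(e_i-1)$ of them are positive. So the corresponding involution of the dual Lie algebra has a fixed subalgebra of dimension $n$. It is therefore the split involution. Hence $W^0_\delta$ is isomorphic to the Weyl group of the roots of even height in $\Phi^\vee$, in agreement with \cite{St}.

The exponents are $2,4,6,8,8,10,12,14$ for $E_8$, and $2,2,4,6$ for $F_4$. (The product printed for $F_4$ in the arXiv version of \cite{BC} has degree $12$, whereas there are $14$ positive roots of odd height.)
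\end{rmk}

\begin{rmk}
Let $\mu$ be extremal. By \eqref{coef} and \eqref{macd}, the coefficient of $P_\mu$ in $\chi_{\mu'}$ is
\[
\langle Q_\mu,\chi_{\mu'}\rangle=\sum_{w\in W_K}\sgn(w)\,[e^{w(\mu'+\rho)-(\mu+\rho)}]\prod_{\beta\in\Psi(C)}(1-te^\beta)^{-1}.
\]
At $t=1$ this is Blattner's sum \cite{HS} for the $K$-multiplicities of a discrete series representation, or of a limit of such representations. For $G=K\times K$ the same expression is the Kostka--Foulkes polynomial. We do not address here the nonnegativity of these coefficients, their expected relation to the Hodge filtrations studied in \cite{DV}, or a two-parameter version of Theorem \ref{main}.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{BC} F. Brenti and A. Carnevale, \emph{Odd length in Weyl groups}, arXiv:1709.03320; Algebr. Comb. 2 (2019), 1125--1147.
\bibitem{Br} A. Broer, \emph{The sum of generalized exponents and Chevalley's restriction theorem for modules of covariants}, Indag. Math. 6 (1995).
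\bibitem{BPT} C. Bu, T. P\u adurariu and Y. Toda, \emph{Semiorthogonal decompositions for stacks}, arXiv:2605.25976.
\bibitem{CK} L. Casian and Y. Kodama, \emph{Toda lattice, cohomology of compact Lie groups and finite Chevalley groups}, Invent. Math. 165 (2006).
\bibitem{DV} D. Davis and K. Vilonen, \emph{Hodge filtrations on tempered Hodge modules}, arXiv:2206.09091.
\bibitem{De} P. Delorme, \emph{Homomorphismes de Harish-Chandra li\'es aux $K$-types minimaux des s\'eries principales g\'en\'eralis\'ees des groupes de Lie r\'eductifs connexes}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984).
\bibitem{HLS} D. Halpern-Leistner and S. V. Sam, \emph{Combinatorial constructions of derived equivalences}, arXiv:1601.02030.
\bibitem{HS} H. Hecht and W. Schmid, \emph{A proof of Blattner's conjecture}, Invent. Math. 31 (1975).
\bibitem{Hum} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.
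\bibitem{KV} B. Klopsch and C. Voll, \emph{Igusa-type functions associated to finite formed spaces and their functional equations}, Trans. Amer. Math. Soc. 361 (2009).
\bibitem{Kn} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.
\bibitem{KR} B. Kostant and S. Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. 93 (1971).
\bibitem{Mac72} I. G. Macdonald, \emph{The Poincar\'e series of a Coxeter group}, Math. Ann. 199 (1972).
\bibitem{Mac} I. G. Macdonald, \emph{Orthogonal polynomials associated with root systems}, S\'em. Lothar. Combin. 45 (2000); arXiv:math/0011046.
\bibitem{Oda} H. Oda, \emph{Generalization of Harish-Chandra's basic theorem for Riemannian symmetric spaces of non-compact type}, Adv. Math. 208 (2007).
\bibitem{Sh} T. Shoji, \emph{Green functions associated to complex reflection groups}, J. Algebra 245 (2001).
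\bibitem{SVdB} \v S. \v Spenko and M. Van den Bergh, \emph{Semi-orthogonal decompositions of GIT quotient stacks}, arXiv:1603.02858.
\bibitem{SV} A. Stasinski and C. Voll, \emph{Representation zeta functions of nilpotent groups and generating functions for Weyl groups of type $B$}, Amer. J. Math. 136 (2014).
\bibitem{St} J. R. Stembridge, \emph{Sign-twisted Poincar\'e series and odd inversions in Weyl groups}, Algebr. Comb. 2 (2019), 621--644.
\bibitem{Vo} D. A. Vogan, \emph{Representations of Real Reductive Lie Groups}, Birkh\"auser, 1981.
\end{thebibliography}

\end{document}
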